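\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{\large Sharp stability for the reconstruction of simple magnetizations}}
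\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A magnetization in $\R^d$, $d\ge3$, that is constant on each of finitely many axis-parallel boxes is determined by its exterior potential, by a theorem of Baratchart, Gerhards, Kegeles and Menzel. We make this theorem quantitative. For arbitrary boxes whose vertices are $\delta$-separated, the stability constant is at most $\exp(C\delta^{-2})$. For the cells of a cubic lattice of mesh $\delta$, we find the true rate: on every bounded Lipschitz domain, the logarithm of the best constant is of exact order $\delta^{-d/(d-1)}$. On a ball of radius $r$ it is asymptotic to $\kappa(r/\delta)^{d/(d-1)}$, with an explicit $\kappa$ that equals $\frac43\sqrt\pi$ when $d=3$. We also extend uniqueness to infinitely many cells of the unit lattice. It holds for magnetizations decaying like $\exp(-\beta|x|^{d/(d-1)})$ if $\beta>\kappa$, and it fails if $\beta<\kappa$.
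\end{abstract}

\section{Introduction}
Many magnetizations of a body produce no field outside of it. An inversion of magnetic data must therefore start from a restricted class of models. Two questions then arise: whether the data single out one model in the class, and by how much errors in the data are amplified.

A common choice is the class of \emph{box-simple} fields, which are constant on each of finitely many axis-parallel boxes. For this class, Baratchart, Gerhards, Kegeles and Menzel answered the first question: a nonzero box-simple field is never invisible \cite[Thm.~4.3]{BGKM}. Since the fields on a cubic lattice of mesh $\delta$ in a bounded domain $\Omega$ form a finite dimensional space, it follows that they satisfy
\begin{equation}\label{eq:Cdelta}
 \|\f\|_{L^2(\Omega;\R^d)}\le C(\delta)\,\|P\f\|_{L^2(\partial\Omega)},
\end{equation}
where $P\f$ is the magnetic potential. In \cite[Prop.~4.6]{BGKM} it is shown that $C(\delta)$ is unbounded as $\delta\to0$, but no rate is proved. The authors expect exponential growth in some power $\delta^{-\alpha}$, and their numerical fit for a cube in $\R^3$ gives $\alpha\approx0.8$ \cite[Ex.~4.7]{BGKM}.

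Lipschitz stability for piecewise constant unknowns has been studied in related problems. For the conductivity problem it was proved in \cite{AV}, and Rondi \cite{Ro} showed that the constant must grow exponentially in a power of the number of cells. Such lower bounds rest on counting arguments that go back to Mandache \cite{Ma}; see \cite{KRS} for a general theory. Closest to our setting, Li, Zhai and Zhao \cite{LZZ} obtained Lipschitz stability for piecewise constant sources of the Helmholtz equation on known polyhedral cells. Their last step is a finite dimensionality argument and does not quantify the constant. Point sources are treated in \cite{EE}. We know of no earlier explicit upper bound for $C(\delta)$.

In this paper we answer the second question for lattice fields. Our main result, Theorem \ref{thm:main}, says that the best constant in \eqref{eq:Cdelta} satisfies
\[
 \big(\kappa-o(1)\big)\Big(\frac{r_-}{\delta}\Big)^{\frac d{d-1}}\le\log C(\delta)\le\big(\kappa+o(1)\big)\Big(\frac{r_+}{\delta}\Big)^{\frac d{d-1}},
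\]
where $r_-$ and $r_+$ are the inradius and the circumradius of $\Omega$, and $\kappa$ is given by \eqref{eq:kappa}. Thus $\alpha=d/(d-1)$ for every domain, and the two bounds agree for balls. The exponent is the same if the potential is known only on a small ball outside the sample (Corollary \ref{cor:partial}).

In Section \ref{sec:box} we treat arbitrary box-simple fields. Theorem \ref{thm:box} gives an explicit stability estimate that needs no knowledge of the boxes beyond a lower bound for the distance between their vertices. It contains \cite[Thm.~4.3]{BGKM}, with a different proof.

Section \ref{sec:lattice} is devoted to lattice fields. The Fourier series of such a field is periodic, so the information that the data give on the complex cone $\xi\cdot\xi=0$ is repeated on all lattice translates of this cone. Proposition \ref{prop:key} recovers the series from that information at the optimal cost. Besides the main result, it yields Theorem \ref{thm:unique}, which extends uniqueness to infinitely many cells and identifies the critical rate of decay.

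Notation and auxiliary results are collected in Section \ref{sec:aux}.

\section{Notation and auxiliary results}\label{sec:aux}
Throughout, $d\ge3$ and $\Omega\subset\R^d$ is a bounded Lipschitz domain. We denote by $r_-$ the largest radius of a ball contained in $\Omega$, and by $r_+$ the smallest radius of a ball containing it. The letters $c,C$ stand for positive constants that may change from line to line. With $b$ the volume of the unit ball of $\R^{d-1}$, we put
\begin{equation}\label{eq:kappa}
 p=\frac d{d-1},\qquad \kappa=\frac{2\pi(d-1)}{d}\,b^{-1/(d-1)},\qquad H(t)=\frac{2\pi b}{d}\,t^d .
\end{equation}
Elementary calculus gives, for $s,t\ge0$ and $\lambda>0$,
\begin{equation}\label{eq:leg}
 \max_{t\ge0}\big(2\pi st-H(t)\big)=\kappa s^p,\qquad
 \max_{s\ge0}\big(2\pi st-\lambda\kappa s^p\big)=\lambda^{1-d}H(t).
\end{equation}
The first maximum is attained when $bt^{d-1}=s$.

\paragraph{Magnetic potential.}
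Let $N$ be the Newton kernel, with $-\Delta N$ the Dirac mass at $0$. For a bounded integrable field $\f:\R^d\to\R^d$ we set
\[
 P\f(x)=\int\nabla N(x-y)\cdot\f(y)\,dy .
\]
This function is continuous, it solves $-\Delta P\f=\operatorname{div}\f$, and $\|P\f\|_\infty\le C(\|\f\|_1+\|\f\|_\infty)$. We shall use the data only through the next lemma.

\begin{lem}\label{lem:test}
If $\f$ is bounded and vanishes outside $\Omega$, and if $u$ is harmonic on $\R^d$, then
\[
 \Big|\int\f\cdot\nabla u\,dx\Big|\le C_\Omega\,\max_{\partial\Omega}\big(|u|+|\nabla u|\big)\,\|P\f\|_{L^2(\partial\Omega)} .
\]
\end{lem}
\begin{proof}
Filling the cavities of $\Omega$ only decreases the boundary, so we may assume that $\partial\Omega$ is connected. The single layer potential is then an isomorphism from $L^2(\partial\Omega)$ onto $H^1(\partial\Omega)$ \cite[Thm.~3.3]{Ve}. By uniqueness for the Dirichlet problem, $u(x)=\int_{\partial\Omega}N(x-y)\psi(y)\,d\sigma(y)$ in $\Omega$, with $\|\psi\|_{L^2}\le C_\Omega\|u\|_{H^1(\partial\Omega)}$. Fubini's theorem gives $\int\f\cdot\nabla u\,dx=-\int_{\partial\Omega}\psi\,P\f\,d\sigma$.
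\end{proof}

\paragraph{Complex frequencies.}
The dot product on $\C^d$ is bilinear, and $\xi^2=\xi\cdot\xi$. For $\xi\in\C^d$ and $x\in\R^d$ we write
\[
 \rho(\xi)=|\im\xi|,\qquad q_x(\xi)=(\xi-x)^2,\qquad S(\xi)=\{x\in\R^d:q_x(\xi)=0\}.
\]
Then $S(\xi)$ is the $(d-2)$-sphere with center $\re\xi$ and radius $\rho(\xi)$ that is orthogonal to $\im\xi$. Every $(d-2)$-sphere arises from exactly two points, which are conjugate. On the cone $V=\{\xi:\xi^2=0\}$ we have $|\xi|=\sqrt2\rho(\xi)$, and $x\mapsto e^{2\pi i\xi\cdot x}$ is harmonic.

\paragraph{Lattice fields.}
Let $Q=[-\frac12,\frac12)^d$. A \emph{lattice field of mesh $\delta$} is a field that is constant on each cell $x_0+\delta(n+Q)$, $n\in\Z^d$, for some fixed $x_0$. We speak of a \emph{unit lattice field} if $\delta=1$ and $x_0=0$. With the convention $\hat\f(\xi)=\int\f(x)e^{2\pi i\xi\cdot x}dx$, a unit lattice field $\f=\sum_n\vv_n\chi_{n+Q}$ has
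\begin{equation}\label{eq:F}
 \hat\f=\hat\chi_Q\,\F,\qquad \F(\xi)=\sum_n\vv_ne^{2\pi in\cdot\xi},\qquad \hat\chi_Q(\xi)=\prod_{j=1}^d\frac{\sin\pi\xi_j}{\pi\xi_j}.
\end{equation}
Dividing by $\hat\chi_Q$ on the cone costs little.

\begin{lem}\label{lem:div}
Let $g$ be entire on $\C^d$, let $R\ge2$, and let $\xi\in V$ with $\rho(\xi)\le R$. Then
\[
 |g(\xi)|\le CR^{2d}\max\big\{|\hat\chi_Q(\zeta)g(\zeta)|:\ \zeta\in V,\ \rho(\zeta)\le\rho(\xi)+1\big\}.
\]
\end{lem}
\begin{proof}
The points $\zeta=\lambda\xi$ with $|\lambda-1|=1/(4R)$ are admissible in the maximum. Since $\lambda\mapsto\log|g(\lambda\xi)|$ is subharmonic, it suffices to show that each $\log|\sin(\pi\zeta_j)/(\pi\zeta_j)|$ has mean at least $-2\log R-C$ on this circle. This is clear if $|\xi_j|\le\frac12$. Otherwise $\zeta_j$ describes a circle about $\xi_j$ whose radius lies between $1/(8R)$ and $\sqrt2/4$. On it, $|\zeta_j|\le2R$ and $|\sin\pi\zeta_j|\ge c|\zeta_j-n|$, where $n$ is an integer nearest to $\xi_j$. The mean of $\log|\zeta_j-n|$ is at least the logarithm of the radius.
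\end{proof}

\begin{lem}\label{lem:riemann}
Let $R\ge2$ and $\rho(\xi)\le2R$, and let $K\subset\Z^d$ lie within distance $10R$ of $\re\xi$. Then $\int_{k+Q}\big|\log|q_x(\xi)|\big|\,dx\le C\log R$ for every $k\in K$, and
\[
 \sum_{k\in K}\Big(\log|q_k(\xi)|-\int_{k+Q}\log|q_x(\xi)|\,dx\Big)\le CR^{d-1}.
\]
If $|q_k(\xi)|\ge R^{-A}$ for all $k\in K$, the sum is also at least $-C_AR^{d-1}$.
\end{lem}
\begin{proof}
The first claim holds because $|q_x|\le CR^2$ and $\re q_x$ is a monic quadratic polynomial in $x_1$. Next, let $d_-(x)$ and $d_+(x)$ be the least and the greatest distance from $x$ to a point of $S(\xi)$. In coordinates where $\xi=i\rho e_d$ and $x=(x',x_d)$,
\[
 |q_x|^2=(|x|^2-\rho^2)^2+4\rho^2x_d^2=(|x|^2+\rho^2)^2-4\rho^2|x'|^2=d_-^2d_+^2 .
\]
Hence $|\nabla_x\log|q_x||\le2/d_-$. The set $\{d_-<t\}$ has volume at most $C(R+t)^{d-2}t^2$. So the cells with $d_-(k)\ge\sqrt d$ contribute, in absolute value, at most $C\int_{|x-\re\xi|\le CR}dx/d_-\le CR^{d-1}$. There are $O(R^{d-2})$ other cells. Each contributes at most $C\log R$, and at least $-C_A\log R$ under the additional assumption.
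\end{proof}

\paragraph{Lattice points on spheres.}
For a positive integer $L$ let $\B_L=\Z^d\cap[-L,L]^d$. We call $(m_1,\dots,m_d)\in\B_L^d$ \emph{regular} if these points are affinely independent and the $(d-2)$-sphere through them contains no other point of $\B_L$.

\begin{lem}\label{lem:regular}
The proportion of irregular tuples is at most $CL^{-\gamma_0}$, where $C$ and $\gamma_0\in(0,1)$ depend only on $d$.
\end{lem}
\begin{proof}
Consider random matrices with independent entries, each uniform on some set of $2L+1$ consecutive integers in $[-2L,2L]$. Call an event \emph{likely} if it fails with probability $O(L^{-c})$ for some $c>0$. We claim that for all $n\ge1$ and $0<\varepsilon<1$ the following are likely:
\begin{itemize}
\item[(i)] the determinant of an $n\times n$ matrix has modulus at least $L^{n-\varepsilon}$;
\item[(ii)] the maximal minors of an $(n+1)\times n$ matrix have their gcd in $[1,L^\varepsilon]$.
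\end{itemize}
For (i), write the determinant as $x\Delta'+\Delta''$, where $x$ is a corner entry and $\Delta'$ its cofactor. If $\Delta'\ne0$, the modulus is less than $L^{1-\varepsilon/2}|\Delta'|$ for at most $2L^{1-\varepsilon/2}+1$ values of $x$. So (i) follows by induction.

For (ii), let $\Delta_1$ and $\Delta_2$ be the minors omitting the first and the second row. Then $\Delta_2=\sum_ix_iC_i$, where $x$ is the first row and the $C_i$ are signed maximal minors of the last $n-1$ rows (with $C_1=1$ if $n=1$). By (i) and induction, it is likely that $\Delta_1\ne0$ and $1\le\gcd(C_i)\le L^{\varepsilon/2}$. Fix all rows but the first so that this holds, and let $j>L^\varepsilon$ divide $\Delta_1$. The vector $(C_i)$ has order at least $L^{\varepsilon/2}$ in $(\Z/j\Z)^n$, so some $C_i$ has order at least $L^{\varepsilon/(2n)}$ in $\Z/j\Z$. Thus $j$ divides $\Delta_2$ with probability at most $L^{-\varepsilon/(2n)}+L^{-1}$. By the divisor bound, $\Delta_1$ has $O(L^{\varepsilon/(4n)})$ divisors, and (ii) follows.

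Now fix $m_d$, and apply (i) and (ii) with $\varepsilon=1/(4d)$ to the matrix with columns $u_i=m_i-m_d$, $i<d$. It is likely that one maximal minor has modulus at least $L^{d-1-\varepsilon}$ and that the gcd $g$ of these minors is at most $L^\varepsilon$. In that case the $m_i$ are affinely independent. If $k=m_d+\sum\lambda_iu_i$ belongs to $\B_L$, Cramer's rule gives $g\lambda\in\Z^{d-1}$ and $|\lambda|\le CL^\varepsilon$. So $\lambda$ lies in a fixed set of at most $CL^{(2d-1)\varepsilon}\le CL^{1/2}$ vectors. The point $k$ is on the sphere through the $m_i$ if and only if
\[
 \Big|\sum\lambda_iu_i\Big|^2=\sum\lambda_i|u_i|^2 .
\]
This is an identity in the $u_i$ only if $\lambda$ is zero or a standard basis vector, that is, if $k$ is one of the $m_i$. For any other $\lambda$ it is a nontrivial quadratic equation, which holds with probability at most $2/(2L+1)$. Summing over $\lambda$ completes the proof.
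\end{proof}

\section{Box-simple vector fields}\label{sec:box}
A field is box-simple if it is a finite sum of terms $\vv\chi_\omega$, with $\vv\in\R^d$ and $\omega$ a bounded axis-parallel box. For such a field,
\begin{equation}\label{eq:vert}
 \partial_1\cdots\partial_d\f=\sum_{x\in X}\cc_x\delta_x,\qquad \cc_x\in\R^d\setminus\{0\},
\end{equation}
with a finite set $X$ and Dirac masses $\delta_x$. We call the points of $X$ the \emph{vertices} of $\f$. They are among the corners of the boxes in any representation of $\f$. Convolving \eqref{eq:vert} with the characteristic function of the positive orthant shows that $\|\f\|_\infty\le\sum|\cc_x|$.

\begin{thm}\label{thm:box}
Let $0<\delta\le1$. If a box-simple field $\f$ vanishes outside $\Omega$ and its vertices are at mutual distance at least $\delta$, then
\[
 \|\f\|_\infty\le e^{C/\delta^2}\,\|P\f\|_{L^2(\partial\Omega)},
\]
where $C$ depends only on $\Omega$.
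\end{thm}

Every box-simple field satisfies the hypothesis for some $\delta$. If its potential vanishes outside its support, then taking for $\Omega$ a large ball gives $\f=0$, as in \cite[Thm.~4.3]{BGKM}. In the proof, a harmonic exponential singles out one vertex, as in Ikehata's enclosure method \cite{Ik}. Here that vertex need not be an extreme point.

\begin{proof}
We may assume that $X\neq\emptyset$ and, after a translation, that $1\le|x|\le r$ on $\overline\Omega$. Let $t=C_0/\delta^2$. By the separation of the vertices, if $C_0=C_0(d)\ge1$ is large enough then $\sum_{x\in X\setminus\{z\}}e^{-t|x-z|^2/2}\le\frac12$ for all $z\in X$. Choose the $z\in X$ that maximizes $|\cc_z|e^{t|z|^2/2}$, and put $a=tz$. Then
\[
 |\cc_x|e^{a\cdot x}\le|\cc_z|e^{a\cdot z}e^{-t|x-z|^2/2}\qquad(x\in X).
\]
Pick $a'\perp a$ with $|a'|=|a|$ and $\cc_z\in\operatorname{span}(a,a')$, and let $\zeta=a+ia'\in V$. We have $|\cc_x\cdot\zeta|\le|a||\cc_x|$, with equality for $x=z$. Therefore
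\[
 \Big|\sum_x(\cc_x\cdot\zeta)e^{\zeta\cdot x}\Big|\ge\frac{|a|}2|\cc_z|e^{a\cdot z}\ge\frac{|a|}3\sum_x|\cc_x|e^{a\cdot x}\ge\frac{|a|}3e^{-r|a|}\|\f\|_\infty .
\]
By \eqref{eq:vert}, the left hand side equals $|\zeta_1\cdots\zeta_d\int\f\cdot\nabla e^{\zeta\cdot x}dx|$. Lemma \ref{lem:test} and the bounds $1\le|a|\le rt$ give the result.
\end{proof}

\section{Lattice fields}\label{sec:lattice}
On a lattice, periodicity allows us to lower the exponent $2$ to $p=d/(d-1)$. We first prove an estimate for periodic entire fields, and then draw its consequences for uniqueness and stability.

\subsection{An estimate for periodic entire fields}

\begin{prop}\label{prop:key}
There are $\gamma\in(0,1)$ and $R_0$, depending only on $d$, such that for every entire $\Z^d$-periodic map $\F:\C^d\to\C^d$ and every $R\ge R_0$,
\[
 \max_{\R^d}|\F|\le e^{R^{d-\gamma}}\Big(\max_{\xi\in V,\ \rho(\xi)\le R}e^{-H(\rho(\xi))}|\xi\cdot\F(\xi)|+e^{-H(R)}\max_{\rho(\xi)\le R+1}|\F(\xi)|\Big).
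\]
\end{prop}

By periodicity, the first term controls one component of $\F(\xi)$ for each lattice point on $S(\xi)$. It therefore controls the whole vector when $S(\xi)$ carries $d$ affinely independent lattice points. We shall reach such a sphere in $d$ steps, gaining one lattice point at a time. The scheme is analogous to interpolation at the intersection points of hyperplanes \cite{CY}, and to degree bounds for polynomial vector fields tangent to a nodal curve \cite{CL}.

Each step is an interpolation on a conic. For a set $Y$ of $d-1$ affinely independent points, let
\[
 \Gamma_Y=\{\xi\in\C^d:Y\subset S(\xi)\}.
\]
For $x$ outside the affine hull $\aff Y$, let $\xi_x^+$ and $\xi_x^-$ be the two conjugate points whose sphere passes through $Y\cup\{x\}$. Put
\[
 T_Y=\{x\notin\aff Y:\rho(\xi_x^\pm)\le R\},\qquad \Phi(\xi)=|\F(\xi)|\,e^{-H(\rho(\xi))}.
\]
Note that $T_Y$ lies within distance $2R$ of each point of $Y$.

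\begin{lem}\label{lem:conic}
Let $A\ge1$ and $0<\gamma<1$, and let $R$ be large in terms of $d$. Suppose that $Y$ lies on a sphere of radius at most $R$. Let $K$ be a subset of $T_Y\cap\Z^d$ that omits at most $AR^{d-\gamma}$ of its points, and assume that
\begin{equation}\label{eq:sep}
 \dist(k,\aff Y)\ge R^{-A},\qquad |q_{k'}(\xi_k^\pm)|\ge R^{-A}\qquad(k,k'\in K,\ k'\ne k).
\end{equation}
Then, for every entire $\F$ and every $\xi\in\Gamma_Y$ with $\rho(\xi)\le R$,
\[
 \Phi(\xi)\le e^{CR^{d-\gamma}\log R}\Big(\max_{k\in K,\,\pm}\Phi(\xi_k^\pm)+\max_{\zeta\in\Gamma_Y,\ \rho(\zeta)=R+1}\Phi(\zeta)\Big),
\]
where $C$ depends only on $d$ and $A$, and an empty maximum is zero.
\end{lem}

\begin{proof}
Let $o$ and $\rho_0\in(0,R]$ be the center and the radius of the sphere through $Y$ in $\aff Y$. Let $e,e'$ be orthonormal vectors orthogonal to $\aff Y$. Then $\Gamma_Y$ is parametrized bijectively by
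\[
 \xi(z)=o+i\rho_0(e\cos z+e'\sin z),\qquad z\in\C/2\pi\Z,
\]
and $\rho=\rho(\xi(z))=\rho_0\cosh s$, where $s=\im z$. Write $x=o+w(e\cos\alpha+e'\sin\alpha)+x''$ with $w\ge0$ and $x''\perp e,e'$, and let $h=|x-o|^2-\rho_0^2$. Then
\begin{equation}\label{eq:qz}
 q_x(\xi(z))=h-2i\rho_0w\cos(z-\alpha).
\end{equation}
For $w>0$ this function has two simple zeros, $z=\alpha\pm(\frac\pi2+is_x)$, where $\sinh s_x=h/(2\rho_0w)$. They correspond to the points $\xi_x^\pm$. By Jensen's formula, the mean of $\log|q_x(\xi(z))|$ over $\alpha$ is $\log(\rho_0w)+\max(|s|,|s_x|)$. Since $T_Y$ is invariant under rotations in $\alpha$, we get
\[
 J(s):=\int_{T_Y}\log|q_x(\xi(z))|\,dx=\mathrm{const}+\int_{T_Y}\max(|s|,|s_x|)\,dx .
\]

For $s>0$, the derivative $J'(s)$ is thus the volume of $T_Y\cap\{|s_x|\le s\}$. With $y=\rho_0\sinh s$, the condition $|s_x|\le s$ reads $|h|\le2wy$, or
\begin{equation}\label{eq:torus}
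 (w-y)^2+|x''|^2\le\rho^2\le(w+y)^2+|x''|^2 .
\end{equation}
Let $D_y\subset\R^{d-1}$ be the ball of radius $\rho$ about $(w,x'')=(y,0)$. Condition \eqref{eq:torus} describes $D_y\cap\{w>0\}$ with the mirror image of $D_y\cap\{w<0\}$ removed. The solid that it defines in $\R^d$ therefore has volume
\[
 2\pi\int_{D_y}w\,dw\,dx''=2\pi b\,\rho^{d-1}y=\frac{d}{ds}H(\rho_0\cosh s).
\]
This solid is contained in $T_Y$ when $\rho\le R$, and it contains $T_Y$ up to a null set when $\rho\ge R$. Hence there is a real number $c_Y$ with
\[
 J=c_Y+H(\rho)+O(R^{d-1})\qquad(\rho\le R+1).
\]

Put $G=\prod_{k\in K}q_k$ and $G_k=G/q_k$, and let $E$ denote a large multiple of $R^{d-\gamma}\log R$. By \eqref{eq:torus} with $\rho=R$, the boundary of $T_Y$ meets $O(R^{d-1})$ unit cells. So $T_Y$ and $\bigcup_{k\in K}(k+Q)$ differ only within $O(R^{d-\gamma})$ cells. Lemma \ref{lem:riemann} now shows that, on $\Gamma_Y\cap\{\rho\le R+1\}$,
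\begin{equation}\label{eq:Gup}
 \log|G|\le c_Y+H(\rho)+E,\qquad \log|G_k|\le c_Y+H(\rho)+E.
\end{equation}
It also gives the lower bound $c_Y+H(\rho)-E$ for either function, at points where all of its factors have modulus at least $R^{-A}$. By \eqref{eq:sep}, this applies to $G_k$ at $\xi_k^\pm$. It applies to $G$ on $\{\rho=R+1\}$ as well, because there \eqref{eq:qz} yields
\[
 |q_k|\ge2w\rho_0|\sinh s|-|h|\ge2w\Big(\sqrt{(R+1)^2-\rho_0^2}-\sqrt{R^2-\rho_0^2}\Big)\ge2w\ge R^{-A}.
\]

The polynomial map
\[
 \mathbf L(\xi)=\sum_{k\in K,\,\pm}\frac{G_k(\xi)}{G_k(\xi_k^\pm)}\;\frac{(\xi-\xi_k^\mp)\cdot\im\xi_k^\pm}{2i\rho(\xi_k^\pm)^2}\;\F(\xi_k^\pm)
\]
agrees with $\F$ at all points $\xi_k^\pm$. Since $\rho(\xi_k^\pm)\ge R^{-A}/2$, the above bounds give $|\mathbf L|e^{-H(\rho)}\le e^{3E}\max\Phi(\xi_k^\pm)$ on $\Gamma_Y\cap\{\rho\le R+1\}$. The zeros of $G$ on $\Gamma_Y$ are the $\xi_k^\pm$, and they are simple. So $(\F-\mathbf L)/G$ is holomorphic on $\Gamma_Y$. By the maximum principle on the compact cylinder $\{\rho\le R+1\}$, and the lower bound for $G$ on its boundary, we have there
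\[
 \Big|\frac{\F-\mathbf L}{G}\Big|\le e^{E-c_Y}\Big(\max_{\Gamma_Y\cap\{\rho=R+1\}}\Phi+e^{3E}\max\Phi(\xi_k^\pm)\Big).
\]
Multiplying by $|G|$ and using \eqref{eq:Gup} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Constants depend only on $d$, and $R$ is large. Put
\[
 M_V=\max_{\xi\in V,\ \rho(\xi)\le R}e^{-H(\rho(\xi))}|\xi\cdot\F(\xi)|,\qquad M_R=\max_{R-1\le\rho\le R+1}\Phi .
\]
Let $\xi^*$ maximize $\Phi$ on $\{1\le\rho\le R+1\}$; by periodicity we can take $|\re\xi^*|\le\sqrt d$. The maximum principle gives $\max_{\rho\le1}|\F|\le e^{H(1)}\Phi(\xi^*)$. We shall prove that, for some $\gamma\in(0,1)$,
\begin{equation}\label{eq:goal}
 \Phi(\xi^*)\le e^{CR^{d-\gamma}\log R}(M_V+M_R).
\end{equation}
As $H(R)-H(R-1)=O(R^{d-1})$, this implies the proposition with $\gamma/2$ in place of $\gamma$. We may assume that $\rho(\xi^*)<R-1$.

\emph{Step 1: good tuples.} Let $L=\lceil6R\rceil$, $\B=\B_L$, $\gamma=\gamma_0/(d+2)$ and $\tau=L^{-\gamma}$. For $0\le j\le d$, call $(m_1,\dots,m_j)\in\B^j$ \emph{good} if the proportion of irregular tuples among its extensions to $\B^d$ is at most $\tau^{d+1-j}$. The empty tuple is good by Lemma \ref{lem:regular}. A good tuple has a regular extension, so its points are affinely independent. By Markov's inequality, if $(m_1,\dots,m_j)$ is good and $j<d$, then $(m_1,\dots,m_j,k)$ is good for all but $\tau\,\#\B\le CR^{d-\gamma}$ points $k\in\B$.

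\emph{Step 2: a generic initial sphere.} Let $y_1^*,\dots,y_d^*$ be the vertices of a regular simplex inscribed in $S(\xi^*)$, and let $D=\lceil R^{d^2+d+1}\rceil$. Choose successively $y_i\in D^{-1}\Z^d$ with $|y_i-y_i^*|\le R^{-d}$, outside the affine hull of any $d$ or fewer points of $\B\cup\{y_1,\dots,y_{i-1}\}$. This is possible: the candidates include a cubic grid with at least $cR^{d^2+1}$ points per side, and each of the $O(R^{d^2})$ hulls contains at most a fraction $CR^{-d^2-1}$ of that grid. By construction,
\begin{itemize}
\item[(G)] an affinely independent subset of $\B$ stays affinely independent when some of the $y_i$ are added to it, as long as there are at most $d+1$ points in all.
\end{itemize}
The center, the radius and the normal of the sphere through a nearly regular simplex depend smoothly on the vertices. By scaling, since $\rho(\xi^*)\ge1$, there is thus $\xi_0$ with $y_1,\dots,y_d\in S(\xi_0)$ and $|\xi_0-\xi^*|\le CR^{-d}$. On the ball of radius $R^{1-d}$ about $\xi^*$, the function $H(\rho)$ varies by $O(1)$, so $|\F|\le C|\F(\xi^*)|$ there. Cauchy's estimate then gives $\Phi(\xi^*)\le2\Phi(\xi_0)$. Moreover $\rho(\xi_0)\le R$ and $|y_i|\le2R$.

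\emph{Step 3: exchanging the $y_i$ for lattice points.} Let $0\le j<d$. Suppose that we have constructed a good tuple $(m_1,\dots,m_j)$ and a point $\xi_j$ with
\[
 \rho(\xi_j)\le R,\qquad m_1,\dots,m_j,y_{j+1},\dots,y_d\in S(\xi_j).
\]
Put $Y=\{m_1,\dots,m_j,y_{j+2},\dots,y_d\}$. This set is affinely independent by (G), and $\xi_j\in\Gamma_Y$. It contains $y_d$ or $m_1$, and $m_1$ is chosen within $2R$ of $y_d$ at the first step. Hence $T_Y\cap\Z^d\subset\B$. Let $K$ consist of those $k\in T_Y\cap\Z^d$ for which $(m_1,\dots,m_j,k)$ is good. By Step 1, it omits at most $CR^{d-\gamma}$ lattice points of $T_Y$.

We claim that $k'\notin S(\xi_k^\pm)$ for distinct $k,k'\in K$. If $k'\notin\aff\{m_1,\dots,m_j,k\}$, then by (G) the $d+1$ points of $Y\cup\{k,k'\}$ do not lie in a hyperplane, and the claim follows. If $k'$ belongs both to this hull and to $S(\xi_k^\pm)$, then it lies on every $(d-2)$-sphere through $m_1,\dots,m_j,k$. As $k'$ differs from these points, $(m_1,\dots,m_j,k)$ would have no regular extension, which is a contradiction.

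The numbers $\dist(k,\aff Y)^2$ and $|q_{k'}(\xi_k^\pm)|^2$ are therefore nonzero. They are values of fixed rational functions of the coordinates of $Y,k,k'$, with integer coefficients and with powers of nonzero Gram determinants as denominators. These coordinates lie in $D^{-1}\Z$ and are $O(R)$. So \eqref{eq:sep} holds for some $A=A(d)$, and Lemma \ref{lem:conic} applies.

If $K$ is empty, we get $\Phi(\xi_j)\le e^{CR^{d-\gamma}\log R}M_R$ and stop. Otherwise we get $m_{j+1}\in K$ and $\xi_{j+1}\in\{\xi_{m_{j+1}}^\pm\}$ with
\begin{equation}\label{eq:chain}
 \Phi(\xi_j)\le e^{CR^{d-\gamma}\log R}\big(\Phi(\xi_{j+1})+M_R\big),
\end{equation}
and the construction continues.

\emph{Step 4: the last sphere.} After $d$ steps, $S(\xi_d)$ contains affinely independent lattice points $m_1,\dots,m_d$. Then $\xi_d-m_i\in V$, and by periodicity
\[
 |(\xi_d-m_i)\cdot\F(\xi_d)|\le M_V\,e^{H(\rho(\xi_d))}\qquad(1\le i\le d).
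\]
The matrix with rows $\xi_d-m_i$ has entries $O(R)$. Its determinant has modulus $\rho(\xi_d)\ge\frac12$ times the square root of the Gram determinant of $m_2-m_1,\dots,m_d-m_1$, which is a positive integer. Hence $\Phi(\xi_d)\le CR^{d-1}M_V$. Together with Step 2 and \eqref{eq:chain}, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Uniqueness for lattice fields}
A field with infinitely many cells may have no exterior. We call $\f$ \emph{invisible at infinity} if $P\f(x)=O(|x|^{-j})$ as $|x|\to\infty$, for every $j$. For compactly supported $\f$, this means that $P\f$ vanishes in the unbounded component of the complement of the support.

\begin{thm}\label{thm:unique}
\textup{(a)} Let $\f$ be a unit lattice field with $|\f(x)|\le Ce^{-\beta|x|^p}$ for some $\beta>\kappa$. If $\f$ is invisible at infinity, then $\f=0$.

\textup{(b)} There is a nonzero unit lattice field $\f_*$, parallel to any prescribed direction, such that
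\[
 |\f_*(x)|+|P\f_*(x)|\le Ce^{-\kappa|x|^p+C|x|}\qquad(x\in\R^d).
\]
In particular, \textup{(a)} fails for every $\beta<\kappa$.
\end{thm}

Part (b) rests on a periodic entire function that vanishes on $V$ and has the least growth allowed by Proposition \ref{prop:key}. Up to a constant factor, it is the regularized determinant of the Laplacian on the torus with quasimomentum $\xi$; compare \cite{RS}. We construct it by Ewald's splitting \cite{Ew} and estimate its growth.

\begin{lem}\label{lem:theta}
There is a $\Z^d$-periodic entire function $\Theta\not\equiv0$, even and real on $\R^d$, such that $\Theta(\xi)/\xi^2$ is entire and
\[
 \log|\Theta(\xi)|\le H(\rho(\xi))+C(1+\rho(\xi))^{d-1}.
\]
\end{lem}
\begin{proof}
With $c_0$ Euler's constant, let $\phi(s)=s\exp\big(c_0-\int_0^s(1-e^{-t})\frac{dt}t\big)$. This entire function has a single simple zero, at $s=0$. It satisfies $\phi'/\phi=e^{-s}/s$, and
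\[
 \phi(s)=\exp\Big(-\int_1^\infty e^{-st}\frac{dt}t\Big)\qquad(\re s>0).
\]
For $R\ge1$, the product $\Theta_R(\xi)=\prod_{m\in\Z^d}\phi(q_m(\xi)/R^2)$ converges locally uniformly. It is periodic and divisible by $\xi^2$. For $\xi\in\R^d\setminus\Z^d$, Poisson summation gives
\[
 \log\frac{\Theta_R(\xi)}{\Theta_1(\xi)}=-\int_{R^{-2}}^1\sum_me^{-tq_m(\xi)}\frac{dt}t=-\int_{R^{-2}}^1\Big(\frac\pi t\Big)^{d/2}\sum_ne^{-\pi^2|n|^2/t+2\pi in\cdot\xi}\,\frac{dt}t .
\]
It follows that the entire function
\[
 \Theta(\xi)=\Theta_R(\xi)\exp\Big(\frac2d\pi^{d/2}R^d-\int_0^{R^{-2}}\Big(\frac\pi t\Big)^{d/2}\sum_{n\ne0}e^{-\pi^2|n|^2/t+2\pi in\cdot\xi}\,\frac{dt}t\Big)
\]
does not depend on $R$. Only its growth remains to be checked.

Fix $\xi$, and take $\rho=\rho(\xi)$ and $R=\max(\rho,d)$. In the last sum each term has modulus at most $e^{-|n|^2/t}$, so the integral is $O(1)$. Let $\psi(x)=\log|\phi(q_x(\xi)/R^2)|$. For $|x-\re\xi|\le4R$, the difference $\psi-\log|q_x|$ has gradient $O(1/R)$. For $|x-\re\xi|\ge2R$, we have $|\nabla\psi|\le CR^{-1}e^{-|x-\re\xi|^2/(2R^2)}$. Applying Lemma \ref{lem:riemann} to the lattice points within $3R$ of $\re\xi$, we obtain
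\[
 \log|\Theta_R(\xi)|=\sum_m\psi(m)\le\int_{\R^d}\psi\,dx+CR^{d-1}.
\]

To compute the integral we may assume that $\xi=-i\rho e_d$. For $x'\in\R^{d-1}\setminus\{0\}$, put $g(z)=\phi((|x'|^2+z^2)/R^2)$. This even function tends rapidly to $1$ in horizontal strips, and its only zeros are $\pm i|x'|$. For $0<t\ne|x'|$, the residue theorem shows that
\[
 \frac d{dt}\int_\R\log|g(x_d+it)|\,dx_d=-\im\int_{\R+it}\frac{g'}g\,dz
\]
equals $0$ if $t<|x'|$, and $2\pi$ if $t>|x'|$. Integrating in $t$ and then in $x'$, we find
\[
 \int\psi\,dx=R^d\int_{\R^d}\log\phi(|x|^2)\,dx+2\pi\int_{\R^{d-1}}(\rho-|x'|)_+\,dx'=-\frac2d\pi^{d/2}R^d+H(\rho).
\]
The term in $R^d$ cancels against the one in the definition of $\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
(a) Let $u$ be a harmonic polynomial and $\varphi$ a smooth cut-off function equal to $1$ near $0$. Test $-\Delta P\f=\operatorname{div}\f$ against $\varphi(x/t)u(x)$ and let $t\to\infty$. This gives $\int\f\cdot\nabla u=0$. Taking $u=(\xi\cdot x)^j$ and summing the exponential series, we get $\xi\cdot\hat\f(\xi)=0$ on $V$. The series $\F$ in \eqref{eq:F} is entire, and $\xi\cdot\F(\xi)=0$ on $V$ by Lemma \ref{lem:div}.

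Choose $1<\lambda<\beta/\kappa$. By \eqref{eq:leg}, $|\F|\le\sum|\vv_n|e^{2\pi|n|\rho}\le Ce^{\lambda^{1-d}H(\rho)}$. Proposition \ref{prop:key} then yields
\[
 \max_{\R^d}|\F|\le C\exp\big(R^{d-\gamma}-H(R)+\lambda^{1-d}H(R+1)\big),
\]
and the right hand side tends to $0$ as $R\to\infty$.

(b) The Fourier coefficients $\theta_n$ of $\Theta$ are real and not all zero. Shift the contour in $\theta_n=\int_Q\Theta(\xi)e^{-2\pi in\cdot\xi}d\xi$ by $-itn/|n|$, where $bt^{d-1}=|n|$. By Lemma \ref{lem:theta} and \eqref{eq:leg}, we get $|\theta_n|\le Ce^{-\kappa|n|^p+C|n|}$. So, for any unit vector $\vv$, the field $\f_*=\vv\sum_n\theta_n\chi_{n+Q}$ decays as required.

The Fourier transform of its potential is the entire function
\[
 W(\xi)=\frac{\vv\cdot\xi}{2\pi i}\;\hat\chi_Q(\xi)\;\frac{\Theta(\xi)}{\xi^2}.
\]
We claim that $|\Theta(\xi)/\xi^2|\le C(1+|\xi|)^{-2}e^{H(\rho)+C(1+\rho)^{d-1}}$. If $|\re\xi|\ge2\rho+2$, this follows from $|\xi^2|\ge c(1+|\xi|)^2$. Otherwise we use the maximum principle in the first variable: as $\xi^2$ is a monic quadratic in that variable, it has modulus at least $1$ on one of the circles of radius $1$, $3$ or $5$ about $\xi_1$. Since $|\hat\chi_Q(\xi)|\le Ce^{C\rho}\prod_j(1+|\xi_j|)^{-1}$, the claim implies
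\[
 |W(\xi)|\le Ce^{H(\rho)+C(1+\rho)^{d-1}}\prod_j(1+|\xi_j|)^{-1-1/d}.
\]
We may thus shift the contour in $P\f_*(x)=\int W(\xi)e^{-2\pi ix\cdot\xi}d\xi$ by $-itx/|x|$, where $bt^{d-1}=|x|$. This gives the bound for $P\f_*$.
\end{proof}

\subsection{Stability estimate for lattice fields}
Fix a cubic lattice of mesh $\delta$, in any position. Let $C(\delta)$ be the least constant for which \eqref{eq:Cdelta} holds for all fields on this lattice that vanish almost everywhere outside $\Omega$.

\begin{thm}\label{thm:main}
There is $\eta>0$, depending only on $d$, such that for every bounded Lipschitz domain $\Omega\subset\R^d$ and all sufficiently small $\delta$,
\[
 \kappa\Big(\frac{r_-}\delta\Big)^p-\frac{C_\Omega}{\delta}\ \le\ \log C(\delta)\ \le\ \kappa\Big(\frac{r_+}\delta\Big)^p+C_\Omega\,\delta^{-p+\eta}.
\]
In particular, $\log C(\delta)$ is of exact order $\delta^{-d/(d-1)}$. If $\Omega$ is a ball of radius $r$, then
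\[
 \lim_{\delta\to0}\delta^{d/(d-1)}\log C(\delta)=\kappa\,r^{d/(d-1)} .
\]
\end{thm}

\begin{proof}
\emph{Upper bound.} Let $x_0$ be a cell center nearest to the circumcenter of $\Omega$, and let $\ell=r_+/\delta+\sqrt d$. Then $|x-x_0|\le\delta\ell$ on $\overline\Omega$. The unit lattice field $\g(x)=\f(x_0+\delta x)$ has coefficients $\vv_n$ that vanish for $|n|>\ell$. Let $\F$ be its series \eqref{eq:F}. Define $R$ by $bR^{d-1}=2d\ell$, so that $H(R)=4\pi\ell R$.

For $\zeta\in V$, the function $u(x)=e^{2\pi i\zeta\cdot(x-x_0)/\delta}$ is harmonic, and $\int\f\cdot\nabla u=2\pi i\delta^{d-1}\zeta\cdot\hat\g(\zeta)$. Lemmas \ref{lem:test} and \ref{lem:div} therefore give
\[
 |\xi\cdot\F(\xi)|\le\delta^{-C}e^{2\pi\ell(\rho(\xi)+1)}\|P\f\|_{L^2(\partial\Omega)}\qquad(\xi\in V,\ \rho(\xi)\le R).
\]
Let $M=\max|\vv_n|$. We have $M\le\max_{\R^d}|\F|$, and $|\F|\le C\ell^de^{2\pi\ell\rho}M$ everywhere. By Proposition \ref{prop:key} and \eqref{eq:leg},
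\[
 M\le\delta^{-C}e^{R^{d-\gamma}+2\pi\ell+\kappa\ell^p}\|P\f\|_{L^2(\partial\Omega)}+C\ell^de^{R^{d-\gamma}-2\pi\ell(R-1)}M .
\]
As $\ell R$ is a fixed multiple of $R^d$, the last term is at most $M/2$ for small $\delta$. Since $\|\f\|_{L^2}\le CM$, the upper bound follows with $\eta=\gamma/(d-1)$.

\emph{Lower bound.} Now let $x_0$ be a cell center nearest to the center of a largest ball in $\Omega$, and let $\ell=r_-/\delta-2\sqrt d$. Let $\g$ be the restriction of the field $\f_*$ from Theorem \ref{thm:unique} to the cells with $|n|\le\ell$. The $L^1$ and $L^\infty$ norms of $\f_*-\g$ are at most $e^{-\kappa\ell^p+C\ell}$. Writing $P\g=P\f_*-P(\f_*-\g)$, we get
\[
 |P\g(x)|\le e^{-\kappa\ell^p+C\ell}\qquad(|x|\ge\ell).
\]
The lattice field $\f(x)=\g((x-x_0)/\delta)$ has compact support in $\Omega$, and $\|\f\|_{L^2}\ge c\delta^{d/2}$. Its potential is $\delta\,P\g((x-x_0)/\delta)$, and $|x-x_0|\ge\delta\ell$ outside $\Omega$. Hence
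\begin{equation}\label{eq:small}
 \sup_{\R^d\setminus\Omega}|P\f|\le e^{-\kappa(r_-/\delta)^p+C/\delta}\,\|\f\|_{L^2},
\end{equation}
which proves the lower bound.
\end{proof}

In practice the potential is measured only in a limited region away from the sample. This does not affect the exponents.

\begin{cor}\label{cor:partial}
Let $U$ be an open ball whose closure lies in the unbounded component of $\R^d\setminus\overline\Omega$. Let $C_U(\delta)$ be defined like $C(\delta)$, with $L^2(U)$ in place of $L^2(\partial\Omega)$. Then, for small $\delta$,
\[
 c\,\delta^{-d/(d-1)}\le\log C_U(\delta)\le C\,\delta^{-d/(d-1)},
\]
where $c$ and $C$ depend only on $\Omega$ and $U$. Theorem \ref{thm:box} also holds with $L^2(U)$ in place of $L^2(\partial\Omega)$, with a constant depending on $\Omega$ and $U$.
\end{cor}
\begin{proof}
The lower bound follows from \eqref{eq:small}. Let $\Omega'$ be an open ball containing $\overline\Omega$. Choose a bounded connected open set $O$ that contains $U\cup\partial\Omega'$ and has positive distance from $\Omega$. By propagation of smallness (see, e.g., \cite{ARRV}), there are $C>0$ and $\theta\in(0,1)$ such that
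\[
 \max_{\partial\Omega'}|u|\le C\|u\|_{L^2(U)}^\theta\big(\sup_O|u|\big)^{1-\theta}
\]
for every harmonic function $u$ on $O$. Take $u=P\f$, for which $\sup_O|u|\le C\|\f\|_{L^2}$. Theorem \ref{thm:main} for $\Omega'$ gives $\|\f\|_{L^2}\le e^{C\delta^{-p}}\|P\f\|_{L^2(U)}^\theta\|\f\|_{L^2}^{1-\theta}$, and the upper bound follows. The same argument applies to Theorem \ref{thm:box}.
\end{proof}

\begin{expl}
For $d=3$ we have $p=\frac32$ and $\kappa=\frac43\sqrt\pi$. The unit cube, which is the domain of the numerical experiment in \cite[Ex.~4.7]{BGKM}, has $r_-=\frac12$ and $r_+=\frac{\sqrt3}2$. So, for all small enough $\delta$,
\[
 \exp\big(0.83\,\delta^{-3/2}\big)\le C(\delta)\le\exp\big(1.91\,\delta^{-3/2}\big).
\]
This confirms the exponential growth expected there. It also shows that the fitted exponent $\alpha\approx0.8$ does not persist on fine lattices.
\end{expl}

\section{Conclusion}
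We have turned the uniqueness theorem for box-simple magnetizations into explicit stability estimates. On a cubic lattice the rate is $\exp(\delta^{-d/(d-1)})$, up to a constant factor in the exponent, for every bounded Lipschitz domain and also for partial data. For a ball with full data the factor is known as well (Theorem \ref{thm:main}). Thus, in three dimensions, data with error $\varepsilon$ guarantee the recovery of all bounded lattice fields down to a mesh of order $|\log\varepsilon|^{-2/3}$, and no further. The same constant $\kappa$ separates uniqueness from non-uniqueness for infinitely many cells (Theorem \ref{thm:unique}).

Two questions remain open. For domains other than balls, we only bound the leading constant in terms of the inradius and the circumradius. For boxes that do not sit on a lattice, Theorems \ref{thm:box} and \ref{thm:main} place the optimal exponent between $d/(d-1)$ and $2$. Our proof of the smaller value depends on periodicity and does not decide this case.

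\end{document}
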